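# How often is it safe to vote strategically?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slinko and White proved that every onto, non-dictatorial rule with at least three alternatives can be manipulated safely at some profile. We determine how often groups can manipulate, with and without safety, when $n$ voters rank $m$ alternatives independently and uniformly. Under every rule that is $\varepsilon$-far from dictatorships and two-valued rules, some group of at most $k$ voters can manipulate with probability at least $(\varepsilon/m)^C\min\{k/\sqrt n,1\}$. In particular, groups of $\sqrt n$ voters can manipulate a fraction of elections that does not shrink as the electorate grows. Requiring safety changes the answer. For fixed $m$ and $\varepsilon$, every anonymous rule of this kind can be manipulated safely by like-minded voters with probability $\Omega(n^{-1/4})$. This is sharp: we construct anonymous rules under which the probability that any group can manipulate safely is $O(n^{-1/4})$.

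**Keywords:** coalitional manipulation, safe manipulation, quantitative Gibbard–Satterthwaite theorem, impartial culture.

## 1. Introduction

### 1.1 Overview

The Gibbard–Satterthwaite theorem finds one profile at which one voter gains by lying. In a large election a single voter rarely affects the result, so the main strategic threat comes from groups. A group, however, can be hurt when the wrong number of its members act. The following example is modelled on one of Slinko and White (2014).

**Example 1.** Thirty voters use antiplurality. Each vetoes her last choice, the fewest vetoes win, and ties are broken alphabetically. Sincere voting gives $a,b,c$ respectively $8,9,13$ vetoes. Seven voters have the order $bac$, and they consider vetoing $a$ in place of $c$.

| Number who switch | 0–1 | 2–4 | 5–7 |
|---|---|---|---|
| Winner | $a$ | $b$ | $c$ |

A plan involving two named voters is safe: it succeeds if both act and does no harm otherwise. An appeal to all seven may elect their worst alternative.

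Slinko and White showed that safe manipulations exist under every onto, non-dictatorial rule. Their theorem does not say how common these are, and two questions remain. Can a well-designed rule make group manipulation rare in large elections? If it cannot, can it at least make *safe* group manipulation rare?

We answer both questions under the uniform distribution on profiles. The answer to the first is no. Unless the rule is close to a dictatorship or a two-valued rule, groups of $\sqrt n$ voters can manipulate with probability bounded below independently of $n$. No anonymity, neutrality or monotonicity is assumed, and the members need only exchange one common pair of adjacent alternatives on their ballots.

The answer to the second is yes, within a precise limit. Among anonymous rules, the least possible probability of safe manipulation has order $n^{-1/4}$.

Section 2 states the results, and Section 3 constructs the rules that show them to be sharp. Section 4 develops a criterion from which Sections 5 and 6 derive the lower bounds. Section 7 lists open questions.

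### 1.2 Related literature

The frequency of coalitional manipulation has been studied for particular rules and families of rules. See Kim and Roush (1996), Slinko (2004), Pritchard and Wilson (2009) and, for instant runoff, Durand, de Panafieu and Perarnau (2026). The closest result is that of Xia (2023), who obtains the order $\min\{k/\sqrt n,1\}$ for many standard rules. We prove the lower bound for arbitrary rules. Mossel, Procaccia and Rácz (2013) treat anonymous rules under which each alternative wins with probability bounded away from zero, and show that $O(\sqrt n)$ voters can usually elect anyone. Their voters need not prefer the new winner, and that requirement is the difficulty here.

Lower bounds for arbitrary rules were proved by Friedgut, Kalai, Keller and Nisan (2011) for three alternatives, by Isaksson, Kindler and Mossel (2012) under neutrality, and by Mossel and Rácz (2015) in general. These concern one manipulator, and the probabilities they give necessarily vanish as $n$ grows. The last paper also covers non-monotone two-valued rules, which we exclude.

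From Friedgut et al. we take the plan of passing, through positive correlation, to pairwise comparisons and a quantitative Arrow theorem. Our criterion multiplies the size of an exceptional set by an edge sum, as in the inequality of Margulis (1974). The step that handles groups applies the disjoint-occurrence inequality of Reimer (2000).

On safety, Hazon and Elkind (2010) study complexity and allow followers of different types. Wilson and Reyhani (2010) compute the probability of safe manipulation for scoring rules when all voting situations are equally likely. Peters and Veselova (2023) study when particular rules admit unsafe manipulations.

## 2. The model and the results

There are $n$ voters and $m\ge3$ alternatives. The set of the $m!$ linear orders, or *types*, is $\Omega$. A *rule* $F$ assigns an alternative to each profile $R\in\Omega^n$. It is *anonymous* if it depends only on the number of voters of each type. Probabilities refer to a uniformly random profile.

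A rule is *trivial* if it takes at most two values, or if it always selects a fixed voter's favourite from a fixed set of alternatives. It is *$\varepsilon$-far* if it differs from every trivial rule with probability at least $\varepsilon>0$.

**Definition 1 (Manipulation).** A *manipulation* at $R$ is a change of ballots by a nonempty group $V$ such that every $i\in V$ strictly prefers, according to $R_i$, the new winner to $F(R)$. Its *size* is $|V|$. It is

- *like-minded* if all members have the same type;
- *uniform* if it is like-minded and all members cast the same ballot;
- a *swap manipulation* if there are two alternatives, adjacent in each member's order, such that each member exchanges them and changes nothing else.

A uniform manipulation exists exactly when some voter has an incentive to vote strategically in the sense of Slinko and White.

**Definition 2 (Safety).** A manipulation by $V$ is *safe* if, whenever only a subgroup $U\subseteq V$ casts its prescribed ballots, no member of $U$ finds the result worse than $F(R)$.

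Slinko and White also guard against every other voter of the same type joining in. Under an anonymous rule, a safe vote in their sense gives a safe manipulation in ours. Their stronger notion can be exponentially rare (Example 2), so we use Definition 2.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $n\ge1$, $m\ge3$ and integers $k\ge1$, every $\varepsilon$-far rule satisfies*

$$\text{(a)}\quad \Pr[\text{there is a swap manipulation of size}\le k]\ \ge\ \Big(\frac\varepsilon m\Big)^C\min\Big\{\frac k{\sqrt n},\,1\Big\},$$

$$\text{(b)}\quad \Pr[\text{there is a uniform swap manipulation of size}\le k]\ \ge\ \Big(\frac\varepsilon m\Big)^C\min\Big\{\frac k{\sqrt n},\,\frac1{\sqrt{\min(n,m!)}}\Big\}.$$

For $\varepsilon=1/4$, both bounds are sharp up to a factor polynomial in $m$ (Examples 3 and 4).

**Theorem 2.** *For every $m\ge3$ and $\varepsilon>0$ there is $c(m,\varepsilon)>0$ such that every anonymous $\varepsilon$-far rule admits a safe like-minded manipulation with probability at least $c(m,\varepsilon)\,n^{-1/4}$.*

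**Theorem 3.** *For every fixed $m\ge3$ and all large $n$ there is an anonymous $\frac14$-far rule that admits a safe manipulation, by a group of any size and composition, with probability $O(n^{-1/4})$. It agrees with antiplurality with probability $1-O(n^{-1/4})$.*

## 3. Geometry of undershooting. Extremal examples

Suppose that every alternative wins with probability $1/m$. Then the rule is at distance at least $1/3$ from every two-valued rule. If it is within $\delta$ of a dictatorship on three or more alternatives, redrawing the dictator's ballot changes the winner with probability at least $2/3-2\delta$. Hence such a rule is $\frac14$-far whenever each voter is pivotal with probability at most $1/6$. The same argument shows that antiplurality is $(\frac13-o(1))$-far for fixed $m$.

**Example 2 (Appeals to a whole type).** Fix $m$ and use antiplurality. Voters who rank $c$ last can gain only if $c$ is losing and they stop vetoing it. If their whole type does so, then $c$ loses about $n/m!$ vetoes and wins, unless some type count deviates from its mean by order $n$. So safe votes in the sense of Slinko and White exist with exponentially small probability.

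**Example 3 (Plurality).** Break ties by voter 1's ballot. A group of size $k$ can change the winner only if two scores differ by at most $2k$. The difference of two given scores takes any one value with probability $O(\sqrt{m/n})$. So manipulations of size at most $k$ have probability $O(m^{5/2}k/\sqrt n)$.

**Example 4 (Discounting blocs).** Pair each order with its reverse. Each pair used by some voter gives one point to the top alternative of its more frequent order, a tie going to the order of its lowest-numbered voter. The most points win, with ties broken by voter 1's ballot. A uniform manipulation affects at most two pairs, so it requires two scores to differ by at most $4$.

Let $N$ count the used pairs with a given alternative $a$ at one end. Then $\mathbb EN$ is of order $\min(n,m!)/m$. Also $\operatorname{Var}N\le\mathbb EN$, since the events that different pairs are used are negatively correlated. Given each voter's pair, the points are assigned by independent fair coins. By the Erdős–Littlewood–Offord bound, the difference between the scores of $a$ and another alternative then takes any one value with probability $O(N^{-1/2})$. So uniform manipulations of any size have probability $O(m^{5/2}/\sqrt{\min(n,m!)})$.

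For Theorem 3, we surround the region where $a$ wins under antiplurality by a staircase. A voter who steps onto the staircase elects her worst alternative. Figure 1 shows one step for $m=3$. The omitted corner prevents a group from steering onto a face that it likes.

$$\begin{array}{ccccc} a&a&a&a&a\\ c&c&c&a&a\\ \cdot&\cdot&\cdot&b&a\\ \cdot&\cdot&\cdot&b&a\end{array}$$

**Figure 1.** Vetoes against $b$ increase to the right, and vetoes against $c$ increase upwards.

*Proof of Theorem 3.* Let $v_c$ be the number of vetoes against $c$, and put $\Delta=\lceil n^{1/4}\rceil$. For a vector $g=(g_c)_{c\ne a}$ put
$$\operatorname{lead}_a(g)=\min_{c\ne a}g_c+\sum_{c\ne a}g_c-n.$$
Thus $\operatorname{lead}_a(v)=\min_{c\ne a}v_c-v_a$, and changing one ballot alters this by at most $2$. Let $G_a$ consist of the vectors $g$ with all entries divisible by $\Delta$ and $\operatorname{lead}_a(g)\le m\Delta+2$. Define
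$$P_g=\{v: v_c\le g_c\text{ for all }c\ne a,\text{ with equality for at most one }c\},\qquad P^a=\bigcup_{g\in G_a}P_g.$$
The lead is increasing in $g$, and rounding each $v_c$ strictly up to a multiple of $\Delta$ raises it by at most $m\Delta$. Hence
$$\{\operatorname{lead}_a\le2\}\subseteq P^a\subseteq\{\operatorname{lead}_a\le m\Delta+2\}.$$

The rule first finds the antiplurality winner $a$. It elects the alphabetically first $c\ne a$ such that $v\in P_g$ and $v_c=g_c$ for some $g\in G_a$. If there is no such $c$, it elects $a$. In particular, for each $a$, it elects $a$ everywhere outside $P^a$.

With probability $1-O(\Delta/\sqrt n+1/\Delta)$, the sincere antiplurality winner $a$ has lead greater than $m\Delta+2$ and no veto count is divisible by $\Delta$. This gives the agreement with antiplurality, so the rule is $\frac14$-far for large $n$. We show that no manipulation at such a profile is safe.

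Any manipulation moves the veto vector into $P^a$. Take a minimal subgroup $U$ that does so, and let $w$ be the resulting vector. Removing one member gives a lead greater than $2$, so $a$ is still the antiplurality winner at $w$. If $w\in P_g$ with all inequalities strict, removing a member would leave the vector in $P_g$. So some equality holds. The rule therefore elects some $c\ne a$, with $w\in P_g$ and $w_c=g_c$ for some $g\in G_a$.

The sincere count $v_c$ is not divisible by $\Delta$, so some member of $U$ moved her veto to or from $c$. Suppose she moved it to $c$. Removing her makes the inequality for $c$ strict and raises one other count by one. The vector stays in $P_g$, contradicting minimality. So she moved her veto from $c$, and $U$ has elected her worst alternative. ∎

## 4. Proofs of Theorems 1 and 2: the plan and the common tools

We first show that a rule which is nearly monotone is nearly determined by pairwise comparisons (Proposition 1). A quantitative Arrow theorem then makes it nearly trivial (Proposition 2). Sections 5 and 6 show that rarity of the relevant manipulations forces near-monotonicity.

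Write $W_a$ for the indicator of $F=a$, and $x_+=\max(x,0)$. Let $\Omega_{cd}$ be the set of orders with $c$ immediately above $d$. A *step raising $d$* replaces $\sigma\in\Omega_{cd}$ by the order $\sigma'$ with $c$ and $d$ exchanged. When $c,d$ are fixed and voter $i$ makes this step at $R$, the resulting profile is $R^{(i)}$.

**Lemma 1.** *Suppose some voters of one type $\sigma$ all make the same step raising $d\ne a$, and the winner changes from $e\ne a$ to $a$. Then either this change or its reverse is a manipulation.*

*Proof.* If $\sigma$ prefers $a$ to $e$, the change is a manipulation. Otherwise $\sigma'$ also prefers $e$ to $a$, because $a$ was not raised, and the reverse is a manipulation. ∎

**Definition 3.** A *$(p,K)$-approximation* of $F$ consists of the following.

1. A set $Z$ of probability at most $p$ that contains every profile with a swap manipulation of size one.
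2. For each $a,c,d$ with $d\notin\{a,c\}$, a partition of $\Omega_{cd}$ into classes $\Gamma$, and functions $h_\Gamma$ on profiles, such that $|W_a-h_\Gamma|\le\mathbf 1_Z$ and
$$\sum_\Gamma\Big(\mathbb E|W_a-h_\Gamma|+\sum_{i=1}^n\mathbb E\big[\mathbf 1_{R_i\in\Gamma}\,(h_\Gamma(R^{(i)})-h_\Gamma(R))_+^2\big]\Big)\le K.$$

We call the two terms the *error* and the *energy* of $h_\Gamma$. By Lemma 1, $h_\Gamma$ can increase along one of these steps only if an endpoint lies in $Z$.

**Lemma 2.** *Let $\sigma$ be uniform among the orders with a prescribed ranking of $a$ against $b$. For a real function $\varphi$ of $\sigma$ put*
$$\mathcal D(\varphi)=\sum_{d\notin\{a,b\}}\sum_{c\ne d}\mathbb E\big[\mathbf 1_{\sigma\in\Omega_{cd}}(\varphi(\sigma')-\varphi(\sigma))_+^2\big].$$
*Then, for any two such functions,*
$$\operatorname{Cov}(\varphi,\psi)\ge-m^4\Big(\sqrt{\mathcal D(\varphi)\operatorname{Var}\psi}+\sqrt{\mathcal D(\psi)\operatorname{Var}\varphi}\Big).$$

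*Proof.* List the alternatives as $a,b,e_3,\dots,e_m$. Generate $\sigma$ by inserting each $e_j$ into a uniformly chosen one of the $j$ available slots, numbered from the top. Given the earlier insertions, let $\varphi_j(s)$ be the conditional mean of $\varphi$ when slot $s$ is chosen. Put $X_{st}=\varphi_j(t)-\varphi_j(s)$, and define $Y_{st}$ likewise for $\psi$. Orthogonality of martingale increments gives
$$\operatorname{Cov}(\varphi,\psi)=\sum_j\mathbb E\,j^{-2}\sum_{s<t}X_{st}Y_{st},$$
with the corresponding formulas for the variances. We have $XY\ge-(-X)_+|Y|-(-Y)_+|X|$. By Cauchy–Schwarz, it therefore suffices to prove
$$\sum_j\mathbb E\,j^{-2}\sum_{s<t}(-X_{st})_+^2\le m^8\mathcal D(\varphi).\tag{1}$$

Let $\tilde\sigma$ be $\sigma$ with $e_j$ and the nearest earlier-listed alternative $e$ above it exchanged. If there is no such $e$, let $\tilde\sigma=\sigma$. Given the earlier insertions, this is a bijection from orders using slot $r+1$ to orders using slot $r$. By telescoping and Jensen's inequality, the $j$th term of (1) is at most
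$$\frac j2\,\mathbb E\sum_{r<j}(\varphi_j(r)-\varphi_j(r+1))_+^2\le\frac{j^2}2\,\mathbb E(\varphi(\tilde\sigma)-\varphi(\sigma))_+^2.$$

Pass from $\sigma$ to $\tilde\sigma$ by moving $e_j$ up past $e$ and then moving $e$ down. This takes at most $2m$ steps, none of which raises $a$ or $b$. Every order on the path agrees with $\sigma$ once $e$ and $e_j$ are deleted, so a given step lies on at most $m^3$ paths. Hence the last expectation is at most $2m^4\mathcal D(\varphi)$, and (1) follows. ∎

Let $R^{ab}$ record each voter's preference between $a$ and $b$. The *overlap* of $a$ and $b$ is
$$\mathbb E\big[\Pr(F=a\mid R^{ab})\Pr(F=b\mid R^{ab})\big].$$

**Proposition 1.** *If $F$ has a $(p,K)$-approximation, every overlap is at most $9m^5(pK)^{1/4}$.*

*Proof.* We may assume $0<pK\le1$. Fix $a\ne b$, and let $\mathcal F_t$ be generated by $R^{ab}$ and $R_1,\dots,R_t$. Let $\alpha_t,\beta_t,z_t$ be the conditional means of $W_a,W_b,\mathbf 1_Z$. Put $\lambda=\sqrt{p/K}$, and let $T$ be the first $t\ge0$ with $z_t>\lambda$, or $\infty$ if there is none. Doob's inequality gives $\Pr(T\le n)\le p/\lambda$.

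Since $\alpha_n\beta_n=0$,
$$\frac p\lambda\ge\mathbb E[\alpha_{T\wedge n}\beta_{T\wedge n}]=\mathbb E[\alpha_0\beta_0]+\sum_{t=1}^n\mathbb E\big[\mathbf 1_{T\ge t}\operatorname{Cov}(\alpha_t,\beta_t\mid\mathcal F_{t-1})\big].$$
Apply Lemma 2 to each covariance, and then Cauchy–Schwarz. The expected conditional variances of each martingale sum to at most $1$, so
$$\mathbb E[\alpha_0\beta_0]\le p/\lambda+m^4(\sqrt{D_a}+\sqrt{D_b}),\tag{2}$$
where
$$D_a=\sum_{d\notin\{a,b\}}\sum_{c\ne d}\sum_t\mathbb E\big[\mathbf 1_{T\ge t,\ R_t\in\Omega_{cd}}(\alpha_t(R^{(t)})-\alpha_t(R))_+^2\big]$$
and $D_b$ is defined likewise.

Fix $c,d$ in this sum. The step $R\mapsto R^{(t)}$ is injective and preserves the information in $\mathcal F_{t-1}$. So the steps with $T=t$ at either endpoint contribute at most $2p/\lambda$ in total. For the remaining steps, $T>t$ at both endpoints.

Fix a class $\Gamma$. Write $h=h_\Gamma$, $y=W_a-h$ and $y_t=\mathbb E[y\mid\mathcal F_t]$. For $R_t\in\Gamma$,
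$$\alpha_t(R^{(t)})-\alpha_t(R)=\mathbb E[h(R^{(t)})-h(R)\mid\mathcal F_t]+(y_t-y_{t-1})(R^{(t)})-(y_t-y_{t-1})(R).\tag{3}$$
The function $h$ increases only when an endpoint is in $Z$. On the remaining steps, that event has conditional probability at most $2\lambda$. So the squared positive part of the first term is at most
$$2\lambda\,\mathbb E[(h(R^{(t)})-h(R))_+^2\mid\mathcal F_t].$$

For the other two terms, let $\Phi(x)=x^2$ for $|x|\le\lambda$, and $\Phi(x)=2\lambda|x|-\lambda^2$ otherwise. By convexity,
$$\Phi(y_t)-\Phi(y_{t-1})-\Phi'(y_{t-1})(y_t-y_{t-1})\ge0.$$
This expression equals $(y_t-y_{t-1})^2$ when $T>t$, because $|y_s|\le z_s$ for all $s$. Taking expectations and summing gives
$$\sum_t\mathbb E[\mathbf 1_{T>t}(y_t-y_{t-1})^2]\le\mathbb E\Phi(y)\le2\lambda\,\mathbb E|y|.$$

Square the positive part of (3), losing a factor $3$, and sum over classes and over $c,d$. This yields
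$$D_a\le m^2(2p/\lambda+12\lambda K)=14m^2\sqrt{pK}.$$
The same bound holds for $D_b$, and (2) completes the proof. ∎

The next lemma is a reverse hypercontractive inequality of the kind introduced by Borell (1982). We prove it through the entropy formulation of such inequalities (see Beigi and Nair, 2016). Write $\|\varphi\|_q=(\mathbb E\varphi^q)^{1/q}$.

**Lemma 3.** *There is an absolute $q\in(0,1]$ with the following property. Let $u,u',u''$ be independent and uniform on $[0,1]^n$, and let $r_i$ be the ordering of $(u_i,u_i',u_i'')$. Then $\mathbb E[\varphi(u)\psi(r)]\ge\|\varphi\|_q\|\psi\|_q$ for all bounded measurable $\varphi,\psi\ge0$.*

*Proof.* The case $n=1$, applied to one coordinate at a time, gives the general case. For $n=1$, we may assume by approximation that $\varphi,\psi$ are bounded away from zero.

Let $\nu,\xi$ be the laws with densities proportional to $\varphi^q,\psi^q$. Let $S$ be the sum of their relative entropies with respect to the uniform laws. We construct a coupling of $\nu$ and $\xi$ whose relative entropy with respect to the law of $(u,r)$ is at most $C_0S$, where $C_0\ge1$ is absolute. Jensen's inequality then gives
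$$\log\mathbb E[\varphi\psi]\ge\mathbb E_\nu\log\varphi+\mathbb E_\xi\log\psi-C_0S=\log(\|\varphi\|_q\|\psi\|_q)+(1/q-C_0)S,$$
so $q=1/C_0$ works.

The conditional probability $\kappa(r\mid u)$ is $u^2/2$, $u(1-u)$ or $(1-u)^2/2$. It is at least $1/18$ on $J=[1/3,2/3]$.

Suppose $S$ is below a small absolute constant. The law $\nu(du)\kappa(r\mid u)$ has relative entropy at most $S$. By Pinsker's inequality, $\nu(J)\ge1/4$, and the second marginal $\xi_0$ of this law satisfies $|\xi(r)-\xi_0(r)|=O(\sqrt S)$. For $u\in J$, add $(\xi(r)-\xi_0(r))/\nu(J)$ to $\kappa(r\mid u)$. The kernel stays nonnegative, and the second marginal becomes $\xi$. The additional entropy is at most the corresponding $\chi^2$-divergence, which is $O(S)$.

Otherwise use the product coupling. With $\bar u=\min(u,1-u)$ we have $6\kappa\ge\bar u^2$. By the entropy inequality, the relative entropy is at most
$$S+4\,\mathbb E_\nu\log\bar u^{-1/2}\le5S+4\log\int_0^1\bar u^{-1/2}du=O(S).\qquad∎$$

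We use the following theorem of Keller (2012), which incorporates the characterisation of transitive rules by Mossel (2012).

> **Quantitative Arrow theorem.** There is an absolute $c_0>0$ with the following property. Suppose that each pair among three alternatives is compared by a function of the voters' preferences on that pair, and that a cycle has probability at most $c_0\zeta^3$. Then the three comparisons agree, with probability at least $1-\zeta$, with a fixed voter's order, with its reverse, or with a system that always puts one fixed alternative first or always puts it last.

**Proposition 2.** *There is an absolute constant $C_1$ with the following property. If an $\varepsilon$-far rule has a $(p,K)$-approximation with $pK\le(\varepsilon/m)^{C_1}$, then it has a swap manipulation of size one with probability at least $1/m$.*

*Proof.* Say that $a$ *beats* $b$ if $\Pr(F=a\mid R^{ab})>\Pr(F=b\mid R^{ab})$, with ties broken alphabetically. The probability that one of the two wins although the other beats it is the mean of the smaller conditional probability. This is at most the square root of their overlap. By Proposition 1, the winner beats everyone except with probability at most
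$$\delta=3m^5(pK)^{1/8}.$$
Since $\varepsilon/m\le1/3$, a large $C_1$ makes $\delta$ smaller than any prescribed power of $\varepsilon/m$.

Let $H$ be the set of alternatives that win with probability at least $\varepsilon/(2m^2)$. Then $\Pr(F\notin H)\le\varepsilon/(2m)$, so $|H|\ge3$. Taking $\delta\le\varepsilon/(4m^2)$, each member of $H$ beats everyone with probability at least $\varepsilon/(4m^2)$.

Fix distinct $a,b,c\in H$. Generate the profile from independent uniform utilities, and let $u$ be the vector of utilities for $a$. Consider two events: that $a$ beats everyone outside the triple, and that the triple is cyclic. They are independent given $u$. When both occur, no alternative beats everyone. Apply Lemma 3 to the conditional probability of the first event and the indicator of the second. Since $x^q\ge x$ on $[0,1]$, it gives
$$\delta\ge\Big(\frac{\varepsilon}{4m^2}\Pr[a,b,c\text{ are cyclic}]\Big)^{1/q}.$$

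For large $C_1$, the quantitative Arrow theorem therefore applies with $\zeta=\varepsilon/(8m^3)$. A fixed first or last alternative is impossible, since each of the three beats the other two with probability greater than $\zeta$. So the triple follows one voter's order or its reverse, up to error $\zeta$.

Different choices of voter and direction disagree on a pair with probability at least $1/2$. Triples that share a pair therefore make the same choice, and hence all triples in $H$ do. For some voter $i$, the rule $F$ is thus within
$$\varepsilon/(2m)+\delta+m^2\zeta\le\varepsilon/m$$
of the rule selecting her best member of $H$, or of the rule selecting her worst. The first rule is trivial, so the second case holds.

Her two worst members of $H$ are adjacent with probability $|H|/m\ge3/m$, and exchanging them is a bijection of this event. The exchange is therefore a manipulation with probability at least $3/m-2\varepsilon/m\ge1/m$. ∎

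## 5. Proof of Theorem 1: groups of a given size

We start with part (b), where the members agree on every comparison.

*Proof of Theorem 1(b).* Let $Z$ be the set of profiles with a uniform swap manipulation of size at most $k$, and put $\gamma=\Pr(Z)$. Fix $a,c,d$ with $d\notin\{a,c\}$, and take the classes to be single types $\sigma\in\Omega_{cd}$. Let $B^-$ be the set of alternatives that $\sigma$ ranks above $a$, and let $B^+=B^-\cup\{a\}$. Then $B^+$ is a top segment of $\sigma$, and $B^-$ is a top segment of $\sigma'$.

Let $r^+(R)$ be the least number of voters whose switch from $\sigma$ to $\sigma'$ puts the winner in $B^+$. Let $r^-(R)$ be the least number whose switch from $\sigma'$ to $\sigma$ puts it in $B^-$. The values $0$ and $\infty$ are allowed. Put
$$h_\sigma=(1-r^+/k)_+-(1-r^-/k)_+.$$

Outside $Z$, each of $r^\pm$ is zero or greater than $k$, so $h_\sigma=W_a$ there. Each term $(1-r^\pm/k)_+$ lies between the indicator of $F\in B^\pm$ and $1$, so $|h_\sigma-W_a|\le1$ everywhere.

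Along a step from $\sigma$ to $\sigma'$, the number $r^+$ falls by at most one and $r^-$ rises by at most one. Hence $h_\sigma$ rises by at most $2/k$, and only when an endpoint lies in $Z$. Summing over $\sigma$, the error is at most $m!\,\gamma$ and the energy is at most $8n\gamma/k^2$. By Proposition 2, either $\gamma\ge1/m$ or
$$\gamma^2(m!+8n/k^2)>(\varepsilon/m)^{C_1}.$$
For $k=1$ the error vanishes, so the term $m!$ can be dropped. Since $\gamma$ is nondecreasing in $k$, these two bounds give (b). ∎

In part (a) the voters who change their ballots may disagree about the result. For any two outcomes, however, they split into two camps, and either camp acting alone is unanimous. This is the situation of Reimer's inequality.

> **Reimer's inequality.** For $E\subseteq\{0,1\}^j$, let $E\,\square\,E$ be the set of points $x$ for which there are two disjoint sets of coordinates such that the values of $x$ on either set force membership in $E$. Under the uniform measure $\mu$, we have $\mu(E\,\square\,E)\le\mu(E)^2$.

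We need a version in which only nearby points are constrained. Put
$$\ell=\max\Big\{1,\Big\lfloor\frac{k^2}{20\ln(90m)}\Big\rfloor\Big\}.$$

**Lemma 4.** *Let $\{0,1\}^j$, with $j\le\ell$, be partitioned into sets $A$, $U$ and at most $m$ sets $B_e$. Suppose that for each $e$ there is a set of coordinates $S_e$ with this property: if $x\in A$ and $y\in B_e$ differ in at most $k$ coordinates, then they differ both inside and outside $S_e$. Then*
$$\min\{\mu(A),1-\mu(A)\}\le10\,\mu(U).$$

*Proof.* No point of any $B_e$ is adjacent to $A$, which settles $j\le1$. So assume $j\ge2$, and hence $k^2\ge20j\ln(90m)$. We first prove, without using this bound on $j$, that
$$\operatorname{Var}\mathbf 1_A\le\mu(U)+4m\exp(-k^2/2j).\tag{4}$$

For each $e$, partition the cube into subcubes in which only the coordinates in $S_e$ vary. Partition it also into subcubes in which only the other coordinates vary. Within any of these subcubes, $A$ and $B_e$ are at distance greater than $k$. Apply the bounded differences inequality (McDiarmid, 1989) to the distance from $A$. It shows that one of the two sets has relative measure at most $\exp(-k^2/2j)$. Delete that part from each subcube. The total measure deleted is at most $2m\exp(-k^2/2j)$.

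Let $A'$ be what remains of $A$, and let $E$ be its complement. Both subcubes through a surviving point of $B_e$ avoid $A'$, so that point lies in $E\,\square\,E$. Reimer's inequality gives
$$\operatorname{Var}\mathbf 1_{A'}=\mu(E)-\mu(E)^2\le\mu(U)+2m\exp(-k^2/2j).$$
Restoring the deleted part of $A$ proves (4).

Now let $\beta=\min\{\mu(A),1-\mu(A)\}$, which we may assume positive, and let $\pi=1/\log_2(1/\beta)$. Choose a set $I$ of coordinates by including each with probability $\pi$, and fix the other coordinates at random. By the small-set expansion theorem (O'Donnell, 2014, Section 9.5), two independent points of this random subcube both lie in a given set of measure $\beta$ with probability at most $\beta^{2/(2-\pi)}\le\beta/\sqrt2$. So the mean variance of $\mathbf 1_A$ on the subcube is at least $0.29\beta$.

For each fixed $I$, the mean variance is at most $\beta$. By Markov's inequality, sets with $|I|>10\pi j$ therefore contribute at most $0.1\beta$. The hypothesis passes to subcubes, so (4) applies to the remaining sets $I$ and gives
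$$0.19\beta\le\mu(U)+4m\exp\Big(-\frac{k^2}{20\pi j}\Big)\le\mu(U)+4m\beta^{\log_2(90m)}\le\mu(U)+0.09\beta.$$
The last inequality uses $\beta\le1/2$. ∎

*Proof of Theorem 1(a).* Let $U$ be the set of profiles with a swap manipulation of size at most $k$, and put $\gamma=\Pr(U)$.

Fix a pair $\{c,d\}$. Let $s_i$ exchange $c$ and $d$ in ballot $i$ if they are adjacent there, and do nothing otherwise. These are commuting involutions. Let $P_I$ be the operator that averages over the group generated by the $s_i$ with $i\in I$. The orbits of this group are Boolean cubes of dimension at most $|I|$. Put $\eta=\min(1,\ell/n)$, and let $\mathcal T$ be the mean of $P_I$ when $I$ contains each voter independently with probability $\eta$.

Let $a\notin\{c,d\}$. On an orbit, the set $S_e$ of voters who prefer $e$ to $a$ is constant. Take $A=\{F=a\}\setminus U$ and $B_e=\{F=e\}\setminus U$ for $e\ne a$. Suppose a point of $A$ and a point of $B_e$ differ in at most $k$ ballots. If all of these are in $S_e$, the first point is manipulable. If all are outside $S_e$, the second is. Both cases are excluded, so Lemma 4 applies whenever $|I|\le\ell$. Averaging over orbits gives
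$$\|W_a-P_IW_a\|_2^2\le11\gamma.$$

The left side is subadditive in $I$, because the $P_I$ are commuting projections. Split the random set $I$ into $\lceil|I|/\ell\rceil$ blocks of size at most $\ell$. The expected number of blocks is at most $2$, so
$$\langle W_a,W_a-\mathcal TW_a\rangle\le22\gamma,\qquad \mathbb E|W_a-\mathcal TW_a|\le44\gamma.\tag{5}$$

On the joint eigenspace where exactly $r$ of the $s_i$ act as $-1$, the operator $\mathcal T$ acts as $(1-\eta)^r$. Since $\eta r(1-\eta)^{2r}\le1-(1-\eta)^r$, (5) implies
$$\sum_i\|(\mathcal TW_a)\circ s_i-\mathcal TW_a\|_2^2\le88\gamma/\eta.$$
Hence the function $\theta_a=\min\{1,(3\mathcal TW_a-1)_+\}$ satisfies
$$\sum_i\|\theta_a\circ s_i-\theta_a\|_2^2\le792\gamma/\eta.\tag{6}$$

Let $Z$ consist of $U$ and of all profiles where $|W_a-\mathcal TW_a|>1/3$ for some pair $\{c,d\}$ and some $a$ outside it. By (5), $\Pr(Z)\le67m^3\gamma$. Outside $Z$ we have $\theta_a=W_a$.

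We now build an approximation with the single class $\Omega_{cd}$. For $a\notin\{c,d\}$ take $h=\theta_a$.

For $a=c$, let $r(R)$ be the least number of voters with $c$ immediately above $d$ who can make $c$ the winner by exchanging the two. Again $0$ and $\infty$ are allowed. Take
$$h=\Big((1-r/k)_+-\sum_{e\notin\{c,d\}}\theta_e\Big)_+.$$
This equals $W_c$ outside $Z$. Indeed, $r=0$ when $c$ wins, $r>k$ when $d$ wins, and the sum is the indicator that another alternative wins.

Along a step, $r$ falls by at most one, and $h$ can rise only if an endpoint is in $Z$. So
$$(h(R^{(i)})-h(R))_+^2\le\frac2{k^2}\mathbf 1_{\{R\in Z\text{ or }R^{(i)}\in Z\}}+2m\sum_{e\notin\{c,d\}}(\theta_e(R^{(i)})-\theta_e(R))^2.$$
Use (6) and $1/\eta\le1+40n\ln(90m)/k^2$. We obtain an approximation with $p=O(m^3\gamma)$ and $K=O(m^3\gamma(1+n/k^2))$, with absolute implied constants. By Proposition 2, either $\gamma\ge1/m$, or $m^6\gamma^2(1+n/k^2)$ is at least an absolute positive constant times $(\varepsilon/m)^{C_1}$. This proves (a). ∎

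## 6. Proof of Theorem 2: safe manipulation

Fix $m$ and $\varepsilon$, and suppose the theorem fails. Then there is a sequence of anonymous $\varepsilon$-far rules along which $n^{1/4}$ times the probability of a safe like-minded manipulation tends to zero. Manipulations of size one are safe and like-minded, so Theorem 1 forces $n\to\infty$. All asymptotics below refer to this sequence.

Regard $F$ as a function of the *voting situation*, that is, the vector of type counts. Situations are the nonnegative points of the lattice
$$\Lambda=\Big\{z\in\mathbb Z^\Omega:\sum_\sigma z_\sigma=n\Big\},$$
which has dimension $D=m!-1$. Write $\mathbf e_\sigma$ for the unit vectors. Let $\Lambda_L$ be the box where $|z_\sigma-n/m!|\le L\sqrt n$ for all $\sigma$. For fixed $L$ and large $n$, all its points are situations.

By Stirling's formula, every situation has probability $O_m(n^{-D/2})$, and every point of $\Lambda_L$ has probability at least $c_{m,L}\,n^{-D/2}$ for some $c_{m,L}>0$. By Hoeffding's inequality, the complement of $\Lambda_L$ has probability at most $2m!\exp(-2L^2)$.

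Call a situation *calm* if it has no safe like-minded manipulation. Call a set $X\subseteq\Lambda$ *negligible* if $|X\cap\Lambda_L|=o(n^{D/2-1/4})$ for every fixed $L$. The points that are not calm form a negligible set. Negligibility is preserved by finite unions and, uniformly, by translations of length $O(\sqrt n)$.

Voters who rank the winner last risk nothing by changing it. Slinko and White call such a manipulation an *escape*. We therefore have:

**(E)** If $z$ is calm, $F(z)=a$, and $\omega$ ranks $a$ last, then $a$ wins at every situation $w$ with $w_\tau\ge z_\tau$ for all $\tau\ne\omega$.

Put $k=\lfloor n^{1/4}\rfloor$. Call a situation $w$ *exposed* if there are types $\pi\ne\omega$ and an alternative $a$ such that $\pi$ prefers $F(w)$ to $a$, and $a$ wins at $w+j(\mathbf e_\pi-\mathbf e_\omega)$ for all $1\le j\le w_\omega$.

**Claim 1.** *For fixed $L$, the box $\Lambda_L$ contains $o(n^{D/2-3/4})$ exposed points.*

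*Proof.* Fix $\pi,\omega,a$. Each line in direction $\mathbf e_\pi-\mathbf e_\omega$ contains at most one corresponding exposed point $w$. At $w+j(\mathbf e_\pi-\mathbf e_\omega)$, a group of $j$ voters of type $\pi$ can manipulate by voting $\omega$. This is safe, since every proper subgroup leaves $a$ winning. So each exposed point of $\Lambda_L$ accounts for $\lfloor\sqrt n\rfloor$ points of $\Lambda_{L+1}$ that lie on its line and are not calm. ∎

**Claim 2.** *The points within distance $k$, in the maximum norm, of calm situations with three different winners form a negligible set.*

*Proof.* Fix the three winners $a,b,c$, and types $\omega_a,\omega_b,\omega_c$ that rank them last. Let $z,z'$ be two such points whose difference $v=z'-z$ is supported on these three types. Write its entries as $v_a,v_b,v_c$, and rename the winners so that $v_a\le v_c\le v_b$. Choose a calm $x$ near $z$ with winner $a$, and a calm $x'$ near $z'$ with winner $b$.

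By (E), no situation dominates both $x$ outside $\omega_a$ and $x'$ outside $\omega_b$. So these coordinatewise lower bounds sum to more than $n$. This means
$$0<(x'-x)_{\omega_a}+\sum_{\tau\ne\omega_a,\omega_b}(x'_\tau-x_\tau)_+\le v_a+(v_c)_++2m!\,k.$$
The entries of $v$ sum to zero, so
$$v_a+(v_c)_+=\max(v_a,-v_b)\le-\|v\|_\infty/2.$$
Hence $\|v\|_\infty\le4m!\,k$.

Thus each plane on which only these three coordinates vary contains $O(k^2)$ of the points in question. There are $O(n^{D/2-1})$ such planes meeting $\Lambda_L$, giving $O(n^{D/2-1/2})$ points in all. ∎

**Claim 3.** *For any types $\rho,\tau$, the situations at which $k$ voters of type $\rho$ can manipulate by voting $\tau$ form a negligible set.*

*Proof.* Let $F(z)=a$ and $F(y)=b$, where $y=z+k(\mathbf e_\tau-\mathbf e_\rho)$ and $\rho$ prefers $b$ to $a$. Fix a type $\omega$ with $a$ last, and a type $\sigma$ with $a$ second to last and $b$ last. Put
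$$z^0=z+k(\mathbf e_\omega-\mathbf e_\rho),\qquad z^1=z+k(\mathbf e_\sigma-\mathbf e_\rho).$$
After discarding a negligible set, we may assume that $z,y,z^0,z^1$ are calm situations and that $z$ is not in the set of Claim 2.

If $F(z^0)=a$, then (E) gives $F(y)=a$. If $F(z^1)=b$, then (E) gives $F(z)=b$. Both are false. By Claim 2 the winner at $z^1$ is not a third alternative either. Therefore $F(z^0)\ne a$ and $F(z^1)=a$. In particular $\rho,\sigma,\omega$ are distinct.

Consider the situations
$$z^0+s(\mathbf e_\rho-\mathbf e_\omega)+t(\mathbf e_\sigma-\mathbf e_\omega),\qquad s,t\ge0.$$
By (E), applied at $z$ and at $z^1$, the winner is $a$ whenever $s\ge k$ or $t\ge k$. Among those where $a$ loses, choose $w$ with $s+t$ maximal. Then $a$ wins along both rays leaving $w$. If $F(w)=b$, type $\rho$ prefers $F(w)$ to $a$. Otherwise type $\sigma$ does. So $w$ is exposed.

Each exposed point arises in this way from $O(k^2)$ situations $z$. Claim 1 completes the proof. ∎

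**Claim 4.** *For every $K>0$, the rules in the sequence eventually have $(1,K)$-approximations.*

*Proof.* Let $Z$ be the set of all profiles. Fix $a,c,d$ with $d\notin\{a,c\}$, and take the classes to be single types $\sigma\in\Omega_{cd}$. Put $v=\mathbf e_{\sigma'}-\mathbf e_\sigma$. For a fixed $L\ge1$ let
$$M=k\lfloor L^{-D}\sqrt n/k\rfloor\sim L^{-D}\sqrt n,\qquad h_\sigma(z)=\frac1M\sum_{j=0}^{M-1}W_a(z+jv),$$
where $W_a=0$ at points that are not situations.

By Lemma 1 and Claim 3, the set where $W_a(z+kv)>W_a(z)$ is negligible. The set where $W_a(z+Mv)>W_a(z)$ is covered by $M/k=O(n^{1/4})$ of its translates, so it has $o(n^{D/2})$ points in $\Lambda_L$. Moreover,
$$h_\sigma(z+v)-h_\sigma(z)=\frac{W_a(z+Mv)-W_a(z)}M.$$
So the energy of $h_\sigma$ is at most $2m!\,L^{2D}\exp(-2L^2)+o(1)$.

To bound the error, fix a type $\omega$ with $a$ last, and let $0\le j<M$. By (E), on a line in direction $u=\mathbf e_\tau-\mathbf e_\omega$ with $\tau\ne\omega$, the restriction of $W_a$ to calm points is nondecreasing. The line therefore contains at most $j$ calm pairs $z,z+ju$ with different values of $W_a$. There are $O_m((L\sqrt n)^{D-1})$ such lines meeting $\Lambda_{L+1}$.

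Now $jv=j(\mathbf e_{\sigma'}-\mathbf e_\omega)-j(\mathbf e_\sigma-\mathbf e_\omega)$. Applying the count to each nonzero term gives, uniformly in $j$,
$$\Pr[W_a(z+jv)\ne W_a(z)]\le2m!\exp(-2L^2)+O_m(1/L)+o(1).$$
This bounds the error of $h_\sigma$. There are at most $m!$ classes, so choosing $L$ large and then $n$ large proves the claim. ∎

By Claim 4 and Proposition 2, the rules eventually have a manipulation of size one with probability at least $1/m$. Such manipulations are safe and like-minded, contrary to the choice of the sequence. This proves Theorem 2. ∎

## 7. Discussion

A rule that stays away from dictatorships and two-valued rules leaves a fixed fraction of elections open to manipulation by groups, however large the electorate. The designer can make almost all of these opportunities unsafe. Under an anonymous rule, however, safe ones remain with probability of order at least $n^{-1/4}$.

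The exponent comes from a trade-off visible in Figure 1. A staircase with steps of width $\Delta$ leaves unprotected a strip of probability about $\Delta/\sqrt n$, and a fraction about $1/\Delta$ of the lines that approach it. Theorem 2 shows that no anonymous rule improves on the best balance between these two losses.

We have not optimised the constant $C$, and the proof gives a large one. Three questions remain open.

1. When groups may cast arbitrary ballots, can the bound in Theorem 1(a) be made independent of $m$?
2. Does Theorem 2 hold without anonymity? For general rules, our results place the least probability of safe manipulation between orders $n^{-1/2}$ and $n^{-1/4}$.
3. Property (E) lets like-minded voters cast different ballots. What is the least probability of a safe manipulation in which they must all cast the same one?

## References

Beigi, S., Nair, C. (2016). Equivalent characterization of reverse Brascamp–Lieb-type inequalities using information measures. *Proc. IEEE ISIT*.

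Borell, C. (1982). Positivity improving operators and hypercontractivity. *Mathematische Zeitschrift* 180.

Durand, F., de Panafieu, É., Perarnau, G. (2026). Super Condorcet winners and limit coalitional manipulability of IRV. arXiv:2605.23742.

Friedgut, E., Kalai, G., Keller, N., Nisan, N. (2011). A quantitative version of the Gibbard–Satterthwaite theorem for three alternatives. *SIAM Journal on Computing* 40.

Hazon, N., Elkind, E. (2010). Complexity of safe strategic voting. *Proc. SAGT*.

Isaksson, M., Kindler, G., Mossel, E. (2012). The geometry of manipulation: a quantitative proof of the Gibbard–Satterthwaite theorem. *Combinatorica* 32.

Keller, N. (2012). A tight quantitative version of Arrow's impossibility theorem. *Journal of the European Mathematical Society* 14. arXiv:1003.3956.

Kim, K. H., Roush, F. W. (1996). Statistical manipulability of social choice functions. *Group Decision and Negotiation* 5.

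Margulis, G. A. (1974). Probabilistic characteristics of graphs with large connectivity. *Problemy Peredachi Informatsii* 10.

McDiarmid, C. (1989). On the method of bounded differences. *Surveys in Combinatorics*.

Mossel, E. (2012). A quantitative Arrow theorem. *Probability Theory and Related Fields* 154.

Mossel, E., Procaccia, A. D., Rácz, M. Z. (2013). A smooth transition from powerlessness to absolute power. *Journal of Artificial Intelligence Research* 48.

Mossel, E., Rácz, M. Z. (2015). A quantitative Gibbard–Satterthwaite theorem without neutrality. *Combinatorica* 35.

O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge University Press.

Peters, H., Veselova, Y. (2023). On the safety of group manipulation. *Social Choice and Welfare* 61.

Pritchard, G., Wilson, M. C. (2009). Asymptotics of the minimum manipulating coalition size for positional voting rules under impartial culture behaviour. *Mathematical Social Sciences* 58.

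Reimer, D. (2000). Proof of the van den Berg–Kesten conjecture. *Combinatorics, Probability and Computing* 9.

Slinko, A. (2004). How large should a coalition be to manipulate an election? *Mathematical Social Sciences* 47.

Slinko, A., White, S. (2014). Is it ever safe to vote strategically? *Social Choice and Welfare* 43. arXiv:1301.1420.

Wilson, M. C., Reyhani, R. (2010). The probability of safe manipulation. *Proc. COMSOC*.

Xia, L. (2023). The impact of a coalition: assessing the likelihood of voter influence in large elections. *Proc. ACM EC*. arXiv:2202.06411.
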